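# The sharp blow-up profile for exponential reaction–diffusion equations by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chabi determined the global blow-up profile of radially decreasing, time-increasing solutions of $u_t-\Delta u=e^uL(e^u)$, where $L$ is slowly varying. We give a short proof of this theorem under a weaker hypothesis on the nonlinearity. The proof consists of four applications of the maximum principle, followed by elementary integration. It uses no similarity variables, energy functional, classification of self-similar solutions or center-manifold analysis. The main new step is a sharp bound for $-u_r$ in terms of $u_t$.

## 1. Introduction

### The theorem

Let $n\ge1$, and let $\Omega=B_R\subset\mathbb R^n$ or $\Omega=\mathbb R^n$ (in which case we put $R=\infty$). Let $u$ be the maximal classical solution of

$$
u_t-\Delta u=f(u)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0 .
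$$

We make two assumptions.

**(F)** $f\in C^1([0,\infty))$, $f(0)\ge0$, $f$ is $C^2$ and positive for large $s$, and
$$
f'(s)/f(s)\to1,\qquad f''(s)/f(s)\to1\qquad\text{as }s\to\infty .
$$

**(U)** $u_0\in L^\infty(\Omega)$ is nonnegative, radial and nonincreasing in $r=|x|$, and is nonconstant if $\Omega=\mathbb R^n$. Moreover $T<\infty$ and $u_t\ge0$.

Then $u=u(r,t)\ge0$, $u_r\le0$, and $u(0,t)\to\infty$ as $t\to T$. For large $s$, set
$$
G(s)=\int_s^\infty\frac{d\sigma}{f(\sigma)} .
$$

**Theorem 1.** *Assume (F) and (U). Then*
$$
u(x,t)=G^{-1}\Big(T-t+\frac{|x|^2}{4\,|\log|x|^2|}\Big)+o(1)\qquad\text{as }(x,t)\to(0,T),
$$
*where the fraction is read as $0$ at $x=0$.*

This contains the main theorem of Chabi [4, Theorem 2.1]. That theorem has the same assumptions, except that the two limits in (F) are replaced by the following condition: $f(s)=e^sL(e^s)$, where $\theta(X)=XL'(X)/L(X)$ satisfies
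$$
\theta(X)=o(\log^{-\alpha}X)\ \text{ for some }\alpha>\tfrac12,\qquad \theta'(X)=o\Big(\frac1{X\log X}\Big). \tag{1}
$$
Condition (1) implies the limits in (F), because
$$
f'/f=1+\theta(e^s),\qquad f''/f=(1+\theta(e^s))^2+e^s\theta'(e^s).
$$

The second theorem of [4] is used there to prove the first. Here it is a short consequence.

**Theorem 2.** *Assume (F) and (U), and extend $u$ by zero outside $\Omega$. As $t\to T$,*
$$
|\log(T-t)|\,\Big(u(y\sqrt{T-t},t)-G^{-1}(T-t)\Big)\longrightarrow\frac{2n-|y|^2}{4}
$$
*locally uniformly in $y$ and in $H^1(\mathbb R^n,e^{-|y|^2/4}dy)$.*

### Previous work

For $f(u)=e^u$, the final profile and the refined space-time profile are due to Herrero and Velázquez [9] and to Bebernes and Bricher [2].

The *upper* bound on $u$ has long been accessible by the maximum principle. The method is due to Friedman and McLeod [7] and was refined by Bebernes and Eberly [3]. Souplet [11, 12] made it sharp in terms of $u(0,t)$, and Chabi and Souplet [6] extended it to general $f$.

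The difficult parts are the matching *lower* bound and the exact behavior of $u(0,t)$. In [4] they are obtained through the following steps:

1. a type I estimate and a gradient estimate;
2. a perturbed Giga–Kohn energy in similarity variables;
3. an ODE argument excluding nonconstant self-similar limits;
4. a center-manifold type analysis taken from [6], which builds on [11];
5. propagation of the resulting expansion by comparison and heat semigroup estimates.

The recent paper [5] treats a much wider class, including super-exponential $f$, and states the profile in the form $u=(1+o(1))G^{-1}(\cdots)$. It relaxes the second condition in (1), but it follows the same route and keeps a rate condition with an exponent larger than $1/2$. Fujishima, Ichiya and Ioku [8] obtain the leading-order behavior for $|x|=O(\sqrt{T-t})$ without radial symmetry (for $n\le2$ in the exponential case). They also use a weighted energy and a rate condition. I know of no earlier proof of the sharp lower bound for these solutions that avoids the analysis in similarity variables, even for $f(u)=e^u$.

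### What is new

We replace all five steps by pointwise inequalities. Put
$$
P=-u_r/r,\qquad V=u_t .
$$
In Lemmas 1–4 we show that, as $(r,t)\to(0,T)$,
$$
P\ge(1-o(1))\frac{f(u)}{2u},\qquad f(u)\le V+NP,\qquad V_t\ge(1-o(1))V^2,\qquad P\le(1+o(1))\frac{V}{2u},
$$
where $N$ is a constant.

The first inequality is the known estimate of [7, 12, 6]. We reprove it with a cutoff that also gives single-point blow-up. The second and third are auxiliary; the third is a one-sided estimate in the spirit of Aronson and Bénilan [1].

The fourth is the main new point. Comparing $P$ with a function $F(u)$ produces a term $F''u_r^2$, whose sign helps for a lower bound on $P$ and obstructs an upper bound. Comparing $P$ with $\phi(u)u_t$ removes the obstruction. The resulting inequality bounds the slope of the level curves of $u$, and integrating it along them gives the lower bound on $u$.

No rate of convergence is needed in (F). For example, the theorems apply to
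$$
f(s)=e^s\Big(1+\frac{\sin s}{\log(s+10)}\Big),
$$
which violates (1). The hypothesis $u_t\ge0$ is essential to our method. We do not treat the variant for $n\le2$ in [4, Remark 3.3], or the other growth regimes in [5].

## 2. Preliminaries

We use only the following linear theory (see [10]).

- Let $W$ be continuous and satisfy $W_t-\Delta W=h$ in distributions. If $h$ is locally bounded, then $W\in W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$. If $h$ is locally Hölder continuous, then $W\in C^{2,1}$. The usual $L^p$ and Schauder estimates hold.
- The weak maximum principle for $\partial_t-\Delta-c$, with $c$ bounded, holds for such $W$.
- The Dirichlet heat kernel of a ball is positive.

**The functions $G$ and $H$.** Fix $M_0>0$ such that $f$ is $C^2$ and $f,f',f''>0$ on $[M_0,\infty)$. Since $\log f(s)\sim s$, both $G$ and
$$
H(s)=\int_s^\infty\frac{\sigma\,d\sigma}{f(\sigma)}
$$
are finite there. L'Hôpital's rule gives $G\sim1/f$ and $H\sim s/f$. Hence, as $s\to\infty$,
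$$
fG\to1,\qquad(\log G)'\to-1,\qquad\log G(s)\sim-s,\qquad sG(s)\le H(s)\sim sG(s). \tag{2}
$$

**Cylinders.** A *cylinder* is a set $Q=[0,\delta]\times[t_1,T)$ in the $(r,t)$ plane, with $0<\delta<R$ and $0<t_1<T$. Its parabolic boundary $\partial_pQ$ consists of its points with $r=\delta$ or $t=t_1$. "Near $(0,T)$" means "in some cylinder". Limits of functions of $(r,t)$ are taken as $(r,t)\to(0,T)$.

We use the following observation twice.

**(D)** *If $W$ is continuous and nondecreasing in $t$ in a cylinder, and $W(0,\cdot)$ is unbounded above, then $W\to\infty$.*

Indeed, if $W(0,t')>A$, then $W(r,t')>A$ for small $r$, and this persists for $t\ge t'$. In particular, $u\to\infty$.

**Equations.** For $d\ge1$, let
$$
\mathcal L_d=\partial_t-\partial_r^2-\frac{d-1}{r}\,\partial_r-f'(u).
$$
This is the operator $\partial_t-\Delta-f'(u)$ acting on radial functions in $\mathbb R^d$. At $r=0$, the expression $r^{-1}\partial_r$ means $\partial_r^2$.

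The functions $V$ and $P$ are continuous and nonnegative. Differentiating the equation for $u$ gives, in distributions,
$$
\mathcal L_nV=0,\qquad\mathcal L_{n+2}P=0. \tag{3}
$$
The second equation is first obtained for $r>0$. It extends across $r=0$ in $\mathbb R^{n+2}$ because $P$ is locally bounded: cutting off a test function at distance $\varepsilon$ from the origin causes an error $O(\varepsilon^{-2}\varepsilon^{n+2})$.

Where $u>M_0$, the coefficient $f'(u)$ is $C^1$. There $V$ and $P$ are therefore $C^{2,1}$ functions of $(r,t)$, even in $r$, and
$$
V=f(u)-nP-rP_r,\qquad V_r=-rP_t,\qquad\mathcal L_{n+2}V=-\frac2rV_r=2P_t. \tag{4}
$$
Since $u_t-u_{rr}-\frac{n+1}{r}u_r=f+2P$, we also have the product rule
$$
\mathcal L_{n+2}\big(g(u)W\big)=g\,\mathcal L_{n+2}W+\big[g'\,(f+2P)-g''r^2P^2\big]W+2g'\,rP\,W_r. \tag{5}
$$
Here and below, we often omit the argument $u$ of $f$, $g$ and similar functions.

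**Positivity.** There is $c_0>0$ such that
$$
V\ge c_0\quad\text{and}\quad P\ge c_0\qquad\text{near }(0,T). \tag{6}
$$
To see this, choose $\lambda$ with $f'\ge-\lambda$ on $[0,\infty)$. By (3), $e^{\lambda t}V$ and $e^{\lambda t}P$ are nonnegative supersolutions of the heat equation, in dimensions $n$ and $n+2$ respectively.

We have $V\not\equiv0$ because $u$ blows up. We have $P\not\equiv0$ because otherwise $u$ would be constant in space, forcing $u\equiv0$ if $\Omega=B_R$ and $u_0$ constant if $\Omega=\mathbb R^n$. So, from some time before $T$ onwards, each supersolution dominates a nontrivial nonnegative solution of the Dirichlet heat equation in a ball centered at $0$. That solution is continuous and positive at $(0,T)$, which proves (6).

**First zeros.** Let $J$ be continuous on a cylinder $Q$ and positive on $\partial_pQ$. If $J$ is not positive throughout $Q$, it has a zero with least $t$, which we call a *first zero*. Suppose $J$ is $C^{2,1}$ near this point and even in $r$. Then $J=J_r=0$ and $J_{rr}\ge0$ there, and
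$$
J_t\le0,\qquad\mathcal L_dJ\le0\quad\text{for every }d. \tag{7}
$$

## 3. Four inequalities

**Lemma 1.** $\displaystyle\liminf\frac{uP}{f(u)}\ge\frac12$.

*Proof.* Fix $c>2$. By (F), there is $M\ge M_0$ such that $f/s\le f'<cf/2$ and $f''\ge2f'/s$ for $s\ge M$. Hence, for every $K>0$, the function
$$
F(s)=\frac{f(s)}{c\,(s+K)}
$$
satisfies
$$
0\le2F'<cF,\qquad F''\ge0,\qquad f'F-fF'=cF^2\qquad\text{on }[M,\infty).
$$

Take a cylinder $Q=[0,\delta]\times[t_1,T)$ in which (6) holds, and put
$$
\zeta=1-\frac{r^2+2(n+2)(t-t_1)}{\delta^2},\qquad J=P-F(u)\,\zeta .
$$
In $Q$ we have $\zeta\le1$, $\zeta_r\le0$ and $\mathcal L_{n+2}\zeta=-f'\zeta$. By (6), we can choose $K$ so large that $J>0$ at all points of $Q$ where $u\le\max\{M,u(0,t_1)\}$. Since $\zeta\le0$ for $r=\delta$, it follows that $J>0$ on $\partial_pQ$.

At a first zero of $J$ we would have $u>M$, $\zeta>0$ and $P=\zeta F\le F$. Then (3) and (5) give
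$$
\mathcal L_{n+2}J=\zeta\big(cF^2-2F'P+F''r^2P^2\big)-2F'rP\zeta_r\ \ge\ \zeta F\,(cF-2F')>0,
$$
contradicting (7). So $J>0$ in $Q$. As $u\to\infty$, we obtain $\liminf uP/f\ge\zeta(0,T)/c$. Now let $t_1\to T$ with $\delta$ fixed, and then let $c\to2$. ∎

Since $\partial_rH(u)=ruP/f$, integrating Lemma 1 in $r$ gives
$$
H(u(r,t))\ge H(u(0,t))+(1-o(1))\frac{r^2}{4}. \tag{8}
$$
As $H(\infty)=0$ and $u_r\le0$, this shows that $u$ is bounded on $\{r\ge\varepsilon\}$ for each $\varepsilon>0$.

Fix a cylinder $Q_0$ such that (6) and $u>M_0$ hold in a cylinder with a larger radius and an earlier initial time. **From now on all cylinders are contained in $Q_0$.** For each such cylinder $Q$, interior estimates for $u$ and then for $V$ show that
$$
u,\ P,\ V,\ V_t\ \text{ are bounded on }\partial_pQ. \tag{9}
$$

**Lemma 2.** *There is $N>n$ such that $f(u)\le V+NP$ in $Q_0$.*

*Proof.* Let
$$
J=V-f(u)+NP=(N-n)P-rP_r,
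$$
where the second equality is (4). By (6) and (9), $J>0$ on $\partial_pQ_0$ for large $N>n$.

At a first zero we would have $rP_r=(N-n)P>0$, so $r>0$ and $P_r>0$. Now $\mathcal L_nV=0$, $\mathcal L_n(f(u))=-f''u_r^2$ and $\mathcal L_nP=2P_r/r$. Hence
$$
\mathcal L_nJ=f''u_r^2+\frac{2N}{r}P_r>0
$$
at that point, contradicting (7). ∎

**Lemma 3.** $\displaystyle\liminf\frac{V_t}{V^2}\ge1$.

*Proof.* Fix $a\in(0,1)$. By (F) and $u\to\infty$, there is a cylinder $Q$ in which $f''(u)\ge af'(u)$. By (6) and (9), for large $K$ the continuous function
$$
J=V_t-aV^2+KV
$$
is positive on $\partial_pQ$.

From $\mathcal L_nV=0$ we get $\mathcal L_n(V^2)=f'V^2-2V_r^2$ and, in distributions, $\mathcal L_nV_t=f''V^2$. Thus
$$
\mathcal L_nJ=(f''-af')V^2+2aV_r^2\ge0 .
$$
The right side is continuous, so $J\in W^{2,1}_{p,\mathrm{loc}}$. The weak maximum principle, applied up to any time less than $T$, gives $J\ge0$ in $Q$.

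In particular, $e^{Kt}V$ is nondecreasing in $t$. Also $V(0,\cdot)$ is unbounded, because $u(0,\cdot)$ is. So $V\to\infty$ by (D), and $V_t/V^2\ge a-K/V\to a$. Let $a\to1$. ∎

**Lemma 4.** $\displaystyle\limsup\frac{uP}{V}\le\frac12$.

*Proof.* Fix $b>\frac12$, and then $a<1$ with $2a>1/b$. By Lemma 3 and $u\to\infty$, there is a cylinder $Q$ in which
$$
V_t\ge aV^2,\qquad2a>\frac1b+\frac{2N+8}{u}. \tag{10}
$$
For $K>0$, put
$$
\phi(s)=\frac bs+\frac K{s^2},\qquad J=\phi(u)V-P .
$$
For every $K>0$ and $s>0$ we have $\phi'<0$ and
$$
|\phi'|\le\frac{\phi^2}{b},\qquad|\phi'|\le\frac{2\phi}{s},\qquad\phi''\le\frac{3|\phi'|}{s}. \tag{11}
$$
By (6) and (9), we can choose $K$ so large that $J>0$ on $\partial_pQ$. By (3), (4) and (5),
$$
\mathcal L_{n+2}J=\Big[2\phi P_t-|\phi'|(f+2P)V\Big]+r^2P\,\Big[2|\phi'|P_t-\phi''PV\Big]. \tag{12}
$$

Suppose that $J$ has a first zero. There $P=\phi V$ and $J_t\le0$. So (10) and (11) give
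$$
P_t\ge\phi V_t+\phi'V^2\ge\Big(a-\frac2u\Big)\phi V^2 .
$$
At the same point, Lemma 2 and (11) give
$$
|\phi'|(f+2P)\le|\phi'|\big(1+(N+2)\phi\big)V\le\Big(\frac1b+\frac{2N+4}{u}\Big)\phi^2V
$$
and
$$
\phi''PV\le\frac3u\,|\phi'|\,\phi V^2 .
$$
Inserting these three bounds into (12) and using (10), we get
$$
\mathcal L_{n+2}J\ge\Big(2a-\frac1b-\frac{2N+8}{u}\Big)\phi^2V^2+\Big(2a-\frac7u\Big)r^2P\,|\phi'|\,\phi V^2>0 .
$$
This contradicts (7). Hence $J>0$ in $Q$, that is, $uP/V<b+K/u$. So $\limsup uP/V\le b$, and we let $b\to\frac12$. ∎

## 4. Proof of Theorem 1

**Step 1: the center.** At $r=0$, (4) reads $V=f-nP$, and $P=o(V)$ by Lemma 4. Thus $V/f\le1$ and $V/f\to1$ along $r=0$. Since $\partial_tG(u)=-V/f$ and $G(u(0,t))\to0$, integration from $t$ to $T$ gives
$$
G(u(0,t))\le T-t,\qquad G(u(0,t))\sim T-t. \tag{13}
$$

**Step 2: the upper bound on $u$.** By (2) and $u_r\le0$,
$$
H(u(0,t))\ge u(r,t)\,G(u(0,t)).
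$$
Divide (8) by $u=u(r,t)$ and use (2) and (13). This gives
$$
G(u)\ge(1-o(1))\Big(T-t+\frac{r^2}{4u}\Big). \tag{14}
$$

**Step 3: the lower bound on $u$.** Fix $b>\frac12$. By Lemma 4, $P\le bV/u$ in some cylinder $Q=[0,\delta]\times[t_1,T)$. Let $(r,t)\in Q$ be so close to $(0,T)$ that $m:=u(r,t)>u(0,t_1)$.

For $0\le\xi\le r$ we have $u(\xi,t_1)<m\le u(\xi,t)$. Since $V>0$, there is a unique $\vartheta(\xi)\in(t_1,t]$ with $u(\xi,\vartheta(\xi))=m$, and $\vartheta(r)=t$. By the implicit function theorem,
$$
\vartheta'(\xi)=-\frac{u_r}{u_t}=\frac{\xi P}{V}\le\frac{b\,\xi}{m}.
$$
Therefore $t-\vartheta(0)\le br^2/(2m)$. Applying (13) at time $\vartheta(0)$, we obtain
$$
G(m)=G\big(u(0,\vartheta(0))\big)\le T-\vartheta(0)\le T-t+\frac{b\,r^2}{2m}.
$$
Since $b>\frac12$ is arbitrary, this and (14) give
$$
G(u)\sim T-t+\frac{r^2}{4u}. \tag{15}
$$

**Step 4: conclusion.** In the region $r^2\le T-t$, both $r^2/u$ and $r^2/|\log r^2|$ are $o(T-t)$.

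In the region $r^2>T-t$, (15) gives $r^2/(5u)\le G(u)\le2r^2$ near $(0,T)$. By (2), it follows that
$$
\log r^2=\log G(u)+O(\log u)\sim-u .
$$
In both regions, then,
$$
G(u)\sim Y:=T-t+\frac{r^2}{4|\log r^2|}.
$$
Thus $\log G(u)-\log G(G^{-1}(Y))\to0$, while both $u$ and $G^{-1}(Y)$ tend to infinity. Since $(\log G)'\to-1$, the mean value theorem gives $u-G^{-1}(Y)\to0$. ∎

## 5. Proof of Theorem 2

Write
$$
\tau=T-t,\qquad\ell=|\log\tau|,\qquad w(y,t)=u(y\sqrt\tau,t)-G^{-1}(\tau).
$$
Then $\nabla_yw=-\tau P\,y$ whenever $y\sqrt\tau\in\Omega$.

**Locally uniform convergence.** For each $a<1$, Lemma 3 gives $\partial_t(1/V)\le-a$ near $(0,T)$. Integrating from $t$ to $T$ gives $1/V\ge a\tau$. Together with Lemmas 1 and 4, this yields
$$
(1-o(1))\frac{\tau f(u)}{2u}\le\tau P\le\frac{1+o(1)}{2u}. \tag{16}
$$
For bounded $y$, (15) gives $G(u)\sim\tau$, so $\tau f(u)\to1$ and $u\sim\ell$ by (2). Hence $\ell\tau P\to\frac12$, and $\ell\nabla w\to-y/2$ locally uniformly.

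At the center,
$$
\frac{d}{dt}G(u(0,t))=-1+\frac{nP}{f}=-1+\frac{n+o(1)}{2\ell}.
$$
Since $\int_0^\tau|\log\sigma|^{-1}d\sigma\sim\tau/\ell$, we get
$$
G(u(0,t))=\tau\Big(1-\frac{n+o(1)}{2\ell}\Big).
$$
As $(\log G)'\to-1$, this means $\ell w(0,t)\to n/2$. So $\ell w\to(2n-|y|^2)/4$ locally uniformly, together with its gradient.

**Weighted convergence.** Let $t$ be close to $T$.

If $|y|\le\tau^{-1/4}$, then $r\le\tau^{1/4}$, and (15) gives $G(u)\le\tau^{1/2}$. So $u\ge\ell/3$ by (2), and $\ell|\nabla w|\le C|y|$ by (16).

If $|y|>\tau^{-1/4}$, then $\ell\le4\log|y|\le4|y|$. Moreover $|\nabla w|\le C(1+|y|)$. Indeed, $\tau P$ is bounded in a fixed cylinder $[0,\delta]\times[t_1,T)$ by (16). For $|x|\ge\delta$, the gradient $\nabla u$ is bounded by the interior and boundary $L^p$ estimates, because $u$ is bounded for $|x|\ge\delta/2$.

Thus $\ell|\nabla w|\le C(1+|y|)^2$ almost everywhere in $\mathbb R^n$. Since $\ell w(0,t)$ is bounded, also $\ell|w|\le C(1+|y|)^3$. Dominated convergence completes the proof. ∎
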